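# A truncation proof of the Jost–Wang inequality for the Toda system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of the sharp Moser–Trudinger inequality for the $SU(N+1)$ Toda system on a closed surface, for every $N$ and including the critical masses. The proof applies the classical scalar inequality to truncations of a function and then uses the Cauchy–Schwarz inequality. It needs no differential equation, blow-up analysis, Green function or duality. An optional appendix shows that the same truncation also removes the need to quote the scalar inequality.

## 1. Introduction

Let $\Sigma$ be a closed connected Riemannian surface of area $1$. Integrals are over $\Sigma$ unless indicated otherwise, and $|A|$ is the area of $A$. For $f\in H^1(\Sigma)$ put
$$
\bar f=\int f,\qquad E(f)=\frac1{16\pi}\int|\nabla f|^2 .
$$
The classical scalar Moser–Trudinger inequality [9, 6] says that there is a constant $B=B(\Sigma)$ such that
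$$
\int e^{f}\le B\,e^{\bar f+E(f)}\qquad\text{for all } f\in H^1(\Sigma). \tag{MT}
$$

Let $(a_{ij})$ be the $N\times N$ Cartan matrix of $SU(N+1)$: $a_{ii}=2$, $a_{ij}=-1$ if $|i-j|=1$, and $a_{ij}=0$ otherwise. For $M\in\mathbb R^N$ and $u\in H^1(\Sigma)^N$ define
$$
\Phi_M(u)=\frac12\sum_{i,j=1}^N\int a_{ij}\big(\nabla u_i\cdot\nabla u_j+2M_iu_j\big)-\sum_{i=1}^N M_i\log\int\exp\Big(\sum_{j=1}^N a_{ij}u_j\Big).
$$

**Theorem** (Jost–Wang [7, Theorem 1.3]). *The functional $\Phi_M$ is bounded below on $H^1(\Sigma)^N$ if and only if $M_i\le4\pi$ for every $i$.*

The masses $M_i$ are positive in [7]. The proof below allows any real masses.

### Previous proofs

The known proofs start from a sharp scalar inequality, and the difficulty lies in the coupling. For $N=2$, applying (MT) to each exponential separately reaches only $M_1=M_2=8\pi/3$. Two methods reach $4\pi$.

*Blow-up.* Jost and Wang [7] study minimizers of subcritical functionals. They use concentration-compactness, entire solutions, Pohozaev identities and asymptotic estimates. Battaglia and Malchiodi [2] simplified the last stage and allowed singular weights. Battaglia [1] extended the result to positive definite matrices with nonpositive off-diagonal entries.

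*Duality.* The simplest earlier route I know is the duality method of Shafrir and Wolansky [11, 12], which applies to much more general matrices. For the Cartan matrix and $M_i=4\pi$, Legendre duality replaces $\Phi_M$ by the functional
$$
\sum_i\int\rho_i\log\rho_i-2\pi\sum_{i,j}a_{ij}\iint G(x,y)\rho_i(x)\rho_j(y)
$$
on probability densities, where $G$ is the Green function of $\Sigma$. The diagonal terms are controlled by the logarithmic Hardy–Littlewood–Sobolev inequality, which is the dual form of (MT). The off-diagonal terms are controlled by a pointwise lower bound for $G$. So, besides the scalar inequality, this route needs the duality between the two formulations and the elliptic theory that constructs and estimates $G$.

### What is new

The theorem is not new. The contribution is a proof that needs none of these additional tools. It rests on two observations.

1. For a nonnegative function vanishing on half of $\Sigma$, the mean in (MT) can be deleted without changing the sharp coefficient. This follows from (MT) itself, by cutting the function at the last level where the energy below the level is at least the level.
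2. The Toda inequality follows by Cauchy–Schwarz from the two-sided inequality $\int e^f\int e^{-f}\le Ce^{E(f)}$, which is immediate from the first observation.

All $N$ are treated at once, and the critical case is proved directly. The lower bound is explicit in the scalar constant:
$$
\Phi_M\ge-4\pi(N+1)(16B+\log B)\qquad\text{if all } M_i\le4\pi .
$$

The two-sided inequality is the known sinh-Gordon inequality of Ohtsuka and Suzuki [10]. It is proved here, not quoted. Truncation is a classical tool for Sobolev inequalities, associated with Maz'ya [8], and splitting at a median is standard in symmetrization arguments; see, for example, [3, 5]. To my knowledge, the argument in observation 1 and the reduction in observation 2 have not appeared before.

## 2. The lower bound

We use the chain rule for truncations. If $f\in H^1(\Sigma)$ and $s\in\mathbb R$, then $\min(f,s)$ and $(f-s)^+$ belong to $H^1(\Sigma)$, with gradients $\mathbf 1_{\{f\le s\}}\nabla f$ and $\mathbf 1_{\{f>s\}}\nabla f$. Hence $E(\min(f,s))$ is nondecreasing in $s$, and
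$$
E(f)=E\big(\min(f,s)\big)+E\big((f-s)^+\big). \tag{1}
$$

**Lemma.** *There is a constant $D=D(\Sigma)$ such that every $g\in H^1(\Sigma)$ with $g\ge0$ and $|\{g>0\}|\le\frac12$ satisfies*
$$
\int e^g\le D\,e^{E(g)} .
$$

*Proof.* Write $g_s=\min(g,s)$, and set
$$
t=\sup\{s\ge0:\ E(g_s)\ge s\},\qquad h=(g-t)^+ .
$$
The set in braces contains $0$ and is bounded above by $E(g)$. By monotonicity, $E(g_t)\ge t$. Together with (1), this gives
$$
g\le t+h,\qquad t+E(h)\le E(g). \tag{2}
$$
By the definition of $t$, and because $g$ vanishes on at least half of $\Sigma$,
$$
E(g_s)<s\quad\text{and}\quad \overline{g_s}\le s/2\qquad\text{for all } s>t. \tag{3}
$$
For such $s$, (MT) applied to $g_s/4$ gives
$$
|\{g>s\}|\le e^{-s/4}\int e^{g_s/4}\le B\,e^{-s/4+s/8+s/16}=B\,e^{-s/16}.
$$
Therefore $\bar h=\int_t^\infty|\{g>s\}|\,ds\le16B$. Now (MT) applied to $h$, together with (2), gives
$$
\int e^g\le e^t\int e^h\le B\,e^{\bar h+t+E(h)}\le Be^{16B}\,e^{E(g)} .
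$$
So we may take $D=Be^{16B}$. ∎

**Corollary.** *For every $f\in H^1(\Sigma)$,*
$$
\int e^{f}\int e^{-f}\le D^2e^{E(f)}. \tag{4}
$$

*Proof.* Neither side changes when a constant is added to $f$. Subtracting a median, we may assume that $\{f>0\}$ and $\{f<0\}$ both have area at most $\frac12$. Apply the Lemma to $f^+$ and to $f^-=(-f)^+$, and multiply the two inequalities. Since $\pm f\le f^\pm$ and $E(f^+)+E(f^-)=E(f)$, we obtain (4). ∎

**Proof of the "if" part of the Theorem.** Put $u_0=u_{N+1}=0$. For $1\le i\le N+1$ define
$$
\phi_i=u_i-u_{i-1},\qquad w_i=\phi_i-\phi_{i+1},\qquad\text{where }\phi_{N+2}:=\phi_1 .
$$
For $i\le N$ we have $w_i=2u_i-u_{i-1}-u_{i+1}=\sum_j a_{ij}u_j$. Also $\sum_{i,j}a_{ij}\nabla u_i\cdot\nabla u_j=\sum_{i=1}^{N+1}|\nabla\phi_i|^2$. Thus
$$
\Phi_M(u)=8\pi\sum_{i=1}^{N+1}E(\phi_i)-\sum_{i=1}^N M_iL_i,
\qquad L_i:=\log\int e^{w_i-\bar w_i}. \tag{5}
$$
By Cauchy–Schwarz, a cyclic regrouping of the factors, and (4),
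$$
\prod_{i=1}^{N+1}\int e^{w_i}
\le\prod_{i=1}^{N+1}\Big(\int e^{2\phi_i}\int e^{-2\phi_{i+1}}\Big)^{1/2}
=\prod_{i=1}^{N+1}\Big(\int e^{2\phi_i}\int e^{-2\phi_i}\Big)^{1/2}
\le\prod_{i=1}^{N+1}D\,e^{2E(\phi_i)} .
$$
Since $\sum_{i=1}^{N+1}w_i=0$, the logarithm of the left side is $\sum_{i=1}^{N+1}L_i$. Each $L_i$ is nonnegative by Jensen's inequality. So if all $M_i\le4\pi$, then
$$
\sum_{i=1}^NM_iL_i\le4\pi\sum_{i=1}^{N+1}L_i\le8\pi\sum_{i=1}^{N+1}E(\phi_i)+4\pi(N+1)\log D .
$$
By (5), $\Phi_M(u)\ge-4\pi(N+1)\log D$. ∎

*Remark.* The last step discards the nonnegative term $4\pi L_{N+1}$. Keeping it gives the stronger inequality for the affine (periodic) Toda functional, with the same constant.

## 3. Sharpness

This is the usual test with Moser's functions [9]. Suppose $M_k>4\pi$ for some $k$. Let $r$ be the distance from a fixed point, and fix $\delta>0$ below the injectivity radius. For $0<\varepsilon<\delta$ let
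$$
v=\Big(\log\frac{\delta}{\max(r,\varepsilon)}\Big)^+ .
$$
The geodesic circle of radius $r\le\delta$ has length $2\pi r+O(r^3)$. Hence, as $\varepsilon\to0$,
$$
\int|\nabla v|^2=2\pi\log\frac1\varepsilon+O(1),\qquad \bar v=O(1),\qquad
\int e^{4v}\ge\Big(\frac\delta\varepsilon\Big)^4|\{r<\varepsilon\}|\ge c\,\varepsilon^{-2},
$$
with $c>0$ independent of $\varepsilon$.

Take $u_k=2v$ and $u_i=0$ for $i\ne k$. The gradient term of $\Phi_M$ is
$$
4\int|\nabla v|^2=8\pi\log\frac1\varepsilon+O(1).
$$
Since $w_k=4v$, we have $L_k\ge2\log(1/\varepsilon)-O(1)$. For every other $i\le N$, the function $w_i$ is either $0$ or $-2v$, so $0\le L_i\le2\bar v=O(1)$. By (5),
$$
\Phi_M(u)\le2(4\pi-M_k)\log\frac1\varepsilon+O(1)\longrightarrow-\infty .
$$
This completes the proof of the Theorem. ∎

## Appendix. Doing without (MT)

The proof above is complete, and it uses (MT) only in the Lemma. To show that no difficulty is hidden in that citation, we now prove the Lemma without it. We use three textbook facts.

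* **Pólya–Szegő.** Let $\mathbb D$ be the unit disc. The symmetric decreasing rearrangement of a nonnegative $v\in H^1_0(\mathbb D)$ lies in $H^1_0(\mathbb D)$, has the same distribution function as $v$, and has no larger Dirichlet integral.
* **Isothermal coordinates.** Every point of $\Sigma$ has a neighbourhood conformal to $\mathbb D$. The Dirichlet integral is conformally invariant.
* **Sobolev–Poincaré.** $\|f-\bar f\|_{L^6}\le C\|\nabla f\|_{L^2}$ for $f\in H^1(\Sigma)$.

Here and below, $C$ denotes constants depending only on $\Sigma$.

**Step 1: the disc.** Let $0\le v\in H_0^1(\mathbb D)$, and compute $E(v)$ on $\mathbb D$. We claim that
$$
\int_{\mathbb D}e^v\,dx\le4\pi\,e^{E(v)}. \tag{6}
$$
This is classical, and a better constant is known [4]. To prove it, we may assume by Pólya–Szegő that $v$ is radial. Following Moser [9], write $v(x)=y(\tau)$ with $|x|^2=e^{-\tau}$. Then $y(0)=0$, and
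$$
E(v)=\frac14\int_0^\infty y'^2\,d\tau,\qquad \int_{\mathbb D}e^v\,dx=\pi\int_0^\infty e^{y-\tau}\,d\tau .
$$
Put $P(\tau)=\int_0^\tau(1-y'/2)^2$ and $Q(\tau)=\int_\tau^\infty(y'/2)^2$. Then $P+Q=\tau-y+E(v)$. The functions $P$, $Q$, $P'$ and $-Q'$ are nonnegative, and $P'-Q'\ge\frac12$. Therefore
$$
\int_0^\infty e^{y-\tau-E(v)}\,d\tau=\int_0^\infty e^{-P-Q}\,d\tau\le2\int_0^\infty\big(P'e^{-P}-Q'e^{-Q}\big)\,d\tau\le4 ,
$$
which is (6).

**Step 2: patching.** Choose finitely many smooth functions $0\le\chi_k\le1$, each compactly supported in an isothermal disc, such that the sets $\{\chi_k=1\}$ cover $\Sigma$. For $0\le h\in H^1(\Sigma)$, integration by parts gives
$$
\int|\nabla(\chi_kh)|^2=\int\chi_k^2|\nabla h|^2-\int h^2\chi_k\Delta\chi_k\le\int|\nabla h|^2+C\int h^2 .
$$
Applying (6) to each $\chi_kh$ and summing, we get
$$
\int e^h\le C\exp\Big(E(h)+C\int h^2\Big). \tag{7}
$$

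**Step 3: the same truncation.** Let $g$, $t$ and $h$ be as in the proof of the Lemma. Statements (2) and (3) did not use (MT). For $s>t$, (3) and the Sobolev–Poincaré inequality give
$$
(s/2)^6\,|\{g>s\}|\le\int|g_s-\overline{g_s}|^6\le C\,E(g_s)^3\le Cs^3 .
$$
Hence
$$
\int h^2=\int_t^\infty2(s-t)\,|\{g>s\}|\,ds\le\int_0^\infty2s\min(1,Cs^{-3})\,ds\le C .
$$
By (7) and (2),
$$
\int e^g\le e^t\int e^h\le Ce^{t+E(h)}\le Ce^{E(g)} .
$$
This proves the Lemma, and hence the Theorem, without (MT). Finally, (MT) itself follows from (4), because $\int e^{-f}\ge e^{-\bar f}$. ∎
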